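# The covering numbers up to 129, without integer programming

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and the method

The covering number σ(G) is the least number of proper subgroups whose union is G. It is ∞ if there is no finite cover.

**Theorem** (Garonzi–Kappe–Swartz [GKS]). *The integers between 26 and 129 that are not covering numbers of groups are exactly the elements of*

E = {27, 34, 35, 37, 39, 41, 43, 45, 47, 49, 51–53, 55, 56, 58, 59, 61, 66, 69, 70, 75–79, 81, 83, 87–89, 91, 93–97, 99–101, 103, 105–107, 109, 111–113, 115–120, 123–125}.

**Previous work.** Tomkinson [T] excluded 7, Detomi and Lucchini [DL] excluded 11, and Garonzi [G1] settled the range up to 25. The only proof of the Theorem that I know is in [GKS]. It uses the structure theory of [DL] and a GAP check to reduce to primitive groups. It then treats these groups with two special-purpose programs, the integer programming solver Gurobi, and an appendix of computer-assisted cases. Epstein [Ep] sharpened some of its bounds, also by computer.

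**What is new.** The proof below can be checked by hand from standard tables, and it quotes no result of [GKS].

- A direct argument replaces the structure theory (§2).
- Fixed-point counts settle all but five of the almost simple groups not known earlier (§3). Finite geometry settles those five (§4).
- An averaging lemma reduces the groups with socle T² to counts inside T (§5).
- One formula and an induction on vector stabilisers handle the affine groups (§6).

The proof is still a case analysis. It does not recover the exact values above 129 found in [GKS], which the Theorem does not need.

**Reference data.** I use the O'Nan–Scott theorem and the list of primitive groups of degree less than 125 [DM, RU]. I also use the conjugacy classes, characters and maximal subgroups in [A, BHR]. Extensions are named as in [A].

**Earlier covering numbers.** The following results all predate [GKS]. A few of them were first obtained with computer help.

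- **(K1)** Every finite covering number is that of a finite group [N]. Those of finite solvable groups are exactly the numbers q+1 with q a prime power [C, T]. None of these lies in E.
- **(K2)** For m = 5, 6, 7, 8 we have σ(A_m) = 10, 16, 31, 71 and σ(S_m) = 16, 13, 64, 64. Also σ(A_m) ≥ 127 for m ≥ 9, and σ(S_m) ≥ 221 for m = 10, 12 and odd m ≥ 9 [C, AAS, M, KR, KNS].
- **(K3)** The groups L₂(7), PGL₂(7), PGL₂(9), L₂(8).3 have σ = 15, 29, 46, 29. For q = 8 and q ≥ 11, both L₂(q) and PGL₂(q) have σ = q(q+1)/2 if q is even, and one more if q is odd [BFS, G1].
- **(K4)** σ(M₁₁) = 23 and σ(M₁₂) = 208 [H, KNS].
- **(K5)** σ(A₅ ≀ 2) = 57. The subgroup A_m²:4 of S_m ≀ 2 has σ = 126 for m = 5 and σ = 73 for m = 6 [G2].

From now on all groups are finite, and covers consist of maximal subgroups unless otherwise indicated.

## 2. Reduction

The ideas of forcing complements into a cover and of counting within a coset come from [T, DL].

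**Lemma 1.** *Let V be a noncentral abelian minimal normal subgroup of G = V ⋊ H. Let τ be the least number of proper subgroups of H covering F = {h ∈ H : C_V(h) ≠ 0}. Then*

σ(G) = min{σ(H), |V| + τ} < 2|V|.

*If σ(G) < σ(H), then the |V| conjugates of H are the only complements of V, and all of them belong to every minimum cover.*

*Proof.* The conjugates of H cover the coset Vh exactly when h ∉ F. So σ(G) ≤ |V| + τ. The stabilisers of nonzero vectors show that τ < |V|. Also σ(G) ≤ σ(H), because covers lift from quotients.

Suppose σ(G) < σ(H). Every complement is maximal and isomorphic to H. It must therefore belong to any minimum cover, since otherwise the cover would restrict to a cover of it. As σ(G) < 2|V|, there is only one class of complements. The other members contain V, and their images must cover F. ∎

**Proposition 2.** *Let G have least order among the groups with σ(G) = n ∈ E. Then one of the following holds.*

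1. *G is primitive of degree less than 125, its unique minimal normal subgroup is N = T or T² with T nonabelian simple, and G/N is cyclic.*
2. *G = V ⋊ H is primitive affine, H is nonsolvable, and |V| < n < σ(H).*

*Proof.* Fix a minimum cover 𝓜. For a minimal normal subgroup N, let 𝓜_N be the set of members not containing N. Since σ(G/N) > n, the other members miss a nonempty union Ω of cosets of N.

Each M ∈ 𝓜_N contains a fraction 1/|G:M| of every coset. Hence some M ∈ 𝓜_N has index at most |𝓜_N|. We may take this index to be less than n: if 𝓜_N = 𝓜, use the overlap at the identity.

*Suppose some N is nonabelian.* Put X = G/C_G(N), and regard N as its socle. Since σ(X) ≥ 27, we have N ≠ A₅. By O'Nan–Scott, the group induced on the cosets of M is X, and N = T or T². In the second case T has a subgroup of index at most 11.

For the groups T that occur, X/N lies either in Out T, of order at most 12, or in Out T ≀ 2, which is a 2-group or has order 18. A noncyclic group of this kind has covering number less than 18. So X/N is cyclic, and it has at most two maximal subgroups.

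Some g ∈ Ω maps to a generator of X/N. Otherwise two proper subgroups would cover Ω, and they could replace 𝓜_N, which has at least five members.

The group Y = ⟨g⟩N maps onto X. For M ∈ 𝓜_N, the image of M ∩ Y is proper, because (M ∩ Y)′ ≤ M ∩ N whereas X′ = N. Each other member meets Y inside some proper subgroup ⟨g^p⟩N with p prime. Discard those for which p does not divide |X/N|.

By the Chinese remainder theorem, an element of X outside the images of the retained groups ⟨g^p⟩N has a preimage in Y outside all the groups ⟨g^p⟩N. That preimage lies in a member of 𝓜_N. Thus σ(X) ≤ n, and G = X.

*Suppose every minimal normal subgroup V is abelian.* The members of 𝓜_V are complements of V, so |V| < n. If V is central of order p, then G maps onto C_p × C_p, and n = p+1 ∉ E. So Lemma 1 applies: 𝓜_V is the class of a complement H, and |𝓜_V| > n/2.

If C_H(V) ≠ 1, it contains a minimal normal subgroup W of G. Then 𝓜_V and 𝓜_W are disjoint, which is impossible. So H is faithful, and it is nonsolvable by (K1). ∎

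## 3. Almost simple groups

Let X be almost simple with socle T and X/T cyclic, and suppose that X has a faithful primitive action of degree less than 125. In §§3–4 we show that σ(X) ∉ E.

Let W be a union of conjugacy classes of elements that generate X/T. For a maximal subgroup M meeting W, put

ρ(M) = |W| / |W ∩ M|.

This is |X:M| divided by the average number of fixed points of W on the cosets of M. Covering W takes at least min ρ subgroups. The bounds for two sets add if no maximal subgroup meets both. This is the standard count used in [M, H]. If W has density at least δ in each coset of T that it meets, then trivially

ρ(M) ≥ δ|X:M|.  (1)

In the table, a number under W denotes all elements of that order that generate X/T. The third column lists the indices of the maximal subgroups meeting W. The value of ρ is given in brackets when it differs from the index. An entry "≥ d" covers all remaining subgroups and is estimated by (1). A semicolon separates two sets that meet no common maximal subgroup.

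The entries come from the element orders, centralisers and maximal subgroups in [A, BHR]. Several choices of W were suggested by the appendix of [GKS].

| X | W | Indices (ρ) | Bound |
|---|---|---|---|
| M₁₀ | 8 | 45 | 45 |
| L₂(16).2 | 10; 4 | 68, 136; 17, 120 (30) | 85 |
| L₂(16).4 | 12; 8 | 68, 136; 17, 120 (60) | 85 |
| U₃(3) | 7; 12 | 36; 28, 63 | 64 |
| Sp₆(2) | 15; 9 | 36, 336; 28, 960 (320) | 64 |
| U₄(2).2 | 10; 12 | 36; 27, 40, 45 | 63 |
| L₂(27).3 | 6; 9 | 351 (117), 378 (189), 819; 28 | 145 |
| L₃(3).2 | 8; 6 | 117; 52, 144 (72), 234 | 169 |
| L₃(4) | 7; 5 | 120; 21, 56 | 141 |
| L₃(4).2₂ | 14; 8 | 120; 21, 280 (140) | 141 |
| L₃(4).6 | (a) | 280, 960 (320) | 280 |
| PΓL₃(8) | 21 | 56064, 98112 | 56064 |
| PΓL₃(9) | 26 | 7560, 155520 | 7560 |
| PΓL₄(4) | 30 | ≥ 24192, δ = 1/15 | 1612 |
| L₄(3).2₂ | 10; (b) | 117, 2106; ≥ 130, δ = 1/9 | 131 |
| Other linear groups | (c) | see (c) | 144 |
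| U₃(4) | 13 | 1600 | 1600 |
| U₃(4).2 | 10 | 208, 416 | 208 |
| U₃(4).4 | 12 | 208, 416, 1600 (800) | 208 |
| U₃(5), U₃(5).2 | 10, 20 resp. | 126, 525 | 126 |
| U₄(3), U₄(3).2₁, U₄(3).4 | 7, 14, 28 resp. | among 162, 540, 1296 | 162 |
| U₄(3).2₂ | 10 | 126, 567 (567/2), 1296 | 126 |
| U₄(3).2₃ | 24 | 280, ≥ 2835, δ = 1/12 | 236 |
| Sp₄(4), Sp₄(4).2 | class 5E, 10 resp. | 136, 1360 (at least 272) | 136 |
| Sp₈(2) | (d) | 136, ≥ 2295, δ = 1/15 | 136 |
| Ω₈⁺(2) | 15 | 120 (360), 135 (405/2), ≥ 960, δ = 1/5 | 192 |
| Ω₈⁺(2).2 | 24 (e) | 135, 1120, ≥ 1575, δ = 1/12 | 131 |
| Ω₈⁻(2) | 17 | 24192 | 24192 |
| Ω₈⁻(2).2 | 18 (f) | 136, ≥ 1632, δ = 1/9 | 136 |
| Sz(8), Sz(8).3 | 5, 15 resp. | 1456 | 1456 |
| M₂₂ | 11 | 672 | 672 |
| M₂₂.2 | 10 | 231, 616, 672 (336) | 231 |
| M₂₃ | 23 | 40320 | 40320 |
| M₂₄ | 21 | 2024, 3795 | 2024 |
| J₂ | 15 | 280, 840 (420), 1008 | 280 |
| J₂.2 | 14 | 1800 | 1800 |
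| HS, HS.2 | 15, 30 resp. | 1100, 36960 | 1100 |

**(a)** Take the elements of order 6 whose square fixes no point of PG(2,4).

**(b)** Take J ⊥ (−J) in O₆⁺(3), where J is a unipotent block of size 3. It fixes no nondegenerate subspace of dimension 1 or 2.

**(c)** Here L_d(q) ≤ X ≤ PGL_d(q), with d ≥ 3 and X ≠ L₃(2), L₃(4), L₄(2). Take the generators of the Singer subgroups of X. Their maximal overgroups are field extension subgroups, one from each class (compare [Be]). All these have index at least 144.

**(d)** Take an element with characteristic polynomial (t⁴+t+1)(t⁴+t³+1). It fixes no nonzero vector and exactly one quadratic form polarising to the symplectic form. That form is hyperbolic.

**(e)** The element has components of orders 3 and 8 in O₂⁻(2) × O₆⁻(2). Its only nonzero fixed vector is singular.

**(f)** The element has components of orders 2 and 9 in O₂⁺(2) × O₆⁻(2). It fixes one nonsingular vector and no nonzero totally singular subspace.

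The first six rows also need upper bounds. The permutation characters show that the following are covers.

- For M₁₀, take the subgroups of index 2 and 45.
- For L₂(16).2 and L₂(16).4, take those of index 2, 17 and 68.
- For U₃(3) and Sp₆(2), take those of index 28 and 36.
- For U₄(2).2, take those of index 2, 27 and 36.

In the first three rows, a cover attaining the tabulated bound would use only subgroups of least ρ. It would miss the elements of order 5 or 17. So the six values are 46, 86, 86, 64, 64, and 63 or 64. None lies in E.

**Symmetric groups.** After (K2), only even m ≥ 14 remain. An m-cycle lies in one imprimitive maximal subgroup of each type, and these have index greater than 125. By Bochert's bound [DM], a primitive subgroup not containing A_m has index at least (m/2)!. For such subgroups (1) gives ρ > 125.

**Socle L₂(q).** Set aside PΣL₂(25) and the groups already covered. What remains has q ∈ {25, 27, 32, 49, 64, 81, 121} and X not contained in PGL₂(q). Let xT generate X/T, and let F_r be the fixed field of its field automorphism.

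An element of xT fixes f ∈ {0, 1, 2, r+1} points of the projective line. By orbit counting, the means of f, f(f−1) and f(f−1)(f−2) over xT are 1, 1 and κ. Here κ ≤ gcd(2, q−1) is the number of T-orbits on ordered triples of distinct points that x preserves. So (f−1)(f−2) has mean 1, and the set W of derangements in xT has density

δ = ½(1 − κ/(r+1)).

For the remaining groups with q = 25 or 27, we have κ = 0.

Suppose M is the stabiliser of a subline over F_√q. The same count on the subline shows that at most half of M ∩ xT lies in W. So the index of M counts double in (1). Let d be the least index of a maximal subgroup meeting W, with this doubling. Dickson's list of subgroups gives the following.

| q | 25 | 27 | 32 | 49 | 64 | 81 | 121 |
|---|---|---|---|---|---|---|---|
| δ ≥ | 1/2 | 1/2 | 1/3 | 3/8 | 1/3 | 1/4 | 5/12 |
| d ≥ | 300 | 351 | 496 | 350 | 1040 | 738 | 1342 |

In every case σ(X) ≥ δd > 125.

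By the list of primitive groups, five almost simple groups remain.

## 4. Five exceptional groups

Fix a minimum cover, of size n. Call a geometric object *omitted* if its associated maximal subgroup is not in the cover. I use the standard Hoffman estimate:

(2) In a k-regular graph with N vertices and least eigenvalue −μ, any u vertices induce a subgraph of average degree at least (k+μ)u/N − μ.

### 4.1. σ(L₃(4).2₃) ≥ 131

Each of the 336 outer involutions t fixes five flags of PG(2,4), on which C_T(t) = A₅ acts naturally. So the ten cyclic subgroups of order 6 containing t correspond to the pairs of these flags. A flag stabiliser contains 16 outer involutions.

The other maximal subgroups containing such cyclic subgroups are PGL₂(7), 3²:Q₈.2 and A₅ × 2. They contain 28, 12 and 10 of them. Elements of order 10 lie only in PGL₂(9), with ρ = 56, and in A₅ × 2, with ρ = 336.

Let each flag stabiliser in the cover give 1/16 to each of its outer involutions. Let every other member give 1/28 to t for each of its cyclic subgroups of order 6 containing t. Let each member containing elements of order 10 also give 56/ρ to a common pool. No member gives more than 1 in total.

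The pool receives at least 56. If k of the five flags of t are omitted, then t receives at least (5−k)/16 + k(k−1)/56 ≥ 25/112. Hence n ≥ 56 + 75.

### 4.2. σ(L₃(4).2₁) ≥ 126

The maximal subgroups other than T are:

- the stabilisers of the 105 flags;
- one M₁₀ for each of the 3 × 56 hyperovals;
- one PGL₂(7) for each Baer subplane;
- the groups S₅ and 3²:Q₈ × 2.

Suppose n ≤ 125. Let the cover contain a flag stabilisers, and c members isomorphic to PGL₂(7), S₅ or 3²:Q₈ × 2.

The cyclic subgroups of order 6 correspond to the 1120 triangles, through the fixed points of their elements of order 3. They lie only in the last three types of subgroup, which contain 28, 10 and 4 of them. So c ≥ 40 and a ≤ 85.

Each cyclic subgroup C₈ fixes one flag, and we say that it lies *over* that flag. Its other maximal overgroups have type M₁₀ or PGL₂(7). A group PGL₂(7) has one C₈ over each flag of its subplane, and each such flag occurs in 8 of its triangles.

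Let U be the number of subgroups C₈ that lie in no flag stabiliser and no M₁₀ of the cover. A triangle has 6 flags, and a flag occurs in 64 triangles. Counting triples (member, triangle, flag) gives 168c ≥ 64a + 8U, that is,

21c ≥ 8a + U.  (3)

The group M₁₀ of a hyperoval O has one C₈ over each of the 45 flags (p, ℓ) with ℓ a secant of O and p ∉ O. Call these the flags of O. Each C₈ lies in exactly two groups M₁₀. This matches the subgroups C₈ with the pairs of hyperovals in one class that meet in two points. Such a pair has 11 common secants and shares 21 flags. Any other pair in one class is disjoint and shares 9 flags.

Fix a class. Suppose it has u omitted hyperovals, with e meeting pairs among them. Let k_F of them have the flag F, and write k_F = 3u/7 + ε_F, so that Σε_F = 0. Then Σk_F² = 45u + 9u(u−1) + 24e, which gives

e = 3u²/7 − 3u/2 + Σε_F²/24.

The stabiliser of F contains at most k_F/2 of the corresponding e subgroups C₈. Since ε²/24 − ε/2 ≥ −3/2, this class contributes at least 3u²/7 − 3u/2 − a(3u/14 + 3/2) to U.

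By (3), 21n is at least the sum over the three classes of

1176 − 45u/2 + 3u²/7 + a(49/6 − 3u/14).

This expression is linear in a. Its minimum over u exceeds 880 both at a = 0 and at a = 85. So 21n > 2640 > 21·125, a contradiction.

### 4.3. σ(U₄(2)) = 67

The maximal subgroups are the stabilisers of the lines, double-sixes and tritangent planes of a cubic surface, and of the points and totally isotropic lines ("blocks") of PG(3,3). The relevant numbers of fixed objects are as follows.

| Class | 27 lines | 36 double-sixes | 45 tritangents | 40 points | 40 blocks |
|---|---|---|---|---|---|
| 4B | 1 | 2 | 1 | 0 | 2 |
| 5A | 2 | 1 | 0 | 0 | 0 |
| 9AB | 0 | 0 | 0 | 1 | 1 |
| 12AB | 0 | 0 | 1 | 1 | 0 |

By the permutation characters, every element fixes a line or a point. So n ≤ 67.

Let u lines and v points be omitted, and let the cover use B double-sixes, D tritangents and L blocks. We must show that B + D + L ≥ u + v.

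The last two rows give L ≥ v and D ≥ v. If v ≥ 1, then D ≥ 9, because the elements of order 12 in a point stabiliser fix nine different tritangents, one for each of its involutions. If u = 0 we are done. If u = 27, then class 5A forces B = 36 and we are done. So assume 0 < u < 27.

Let ℓ be an omitted line. Suppose it is skew to s_ℓ omitted lines and lies in d_ℓ tritangents of the cover. Its stabiliser 2⁴:A₅ has orbits 16+20 on double-sixes, orbits 5+40 on tritangents, and one orbit on blocks. Class 5A forces s_ℓ members of the 16-orbit into the cover.

There are 120 elements of class 4B fixing ℓ. Of these, none fixes a double-six in the 16-orbit, 12 fix any other given double-six, and 6 fix a given block. Each tritangent through ℓ is fixed by 24 of them, and the other tritangents by none. Hence

12(B − s_ℓ) + 6L + 24d_ℓ ≥ 120.  (4)

The graph of meeting lines is connected and has valency 10, so the mean of s_ℓ exceeds u − 11. The mean of d_ℓ is at most 3D/u. Averaging (4) gives

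B + D + L > u − 1 + L/2 + (1 − 6/u)D.

This suffices if u ≥ 12, or if u ≥ 6 and v = 0. If u ≤ 5 and v = 0, then (4) gives B + D + L ≥ 5.

Finally, if u ≤ 11 and v ≥ 1, then D + L ≥ v + 9. So we need only B ≥ 2 when u ≥ 10. If B ≤ 1, then every s_ℓ ≤ 1. The omitted lines then split into two sets of pairwise meeting lines, and u ≤ 6.

### 4.4. σ(U₃(3).2) = 60

The group X = G₂(2) acts on the generalised hexagon whose points are the nonzero vectors of F₂⁶. It also acts on the quadratic forms polarising to the invariant symplectic form. Its maximal subgroups are T and the stabilisers of the objects in the next table. Every outer element is a power of one listed there.

| Outer order | 28 elliptic forms | 36 hyperbolic forms | 63 points | 63 lines |
|---|---|---|---|---|
| 6 | 1 | 1 | 1 | 0 |
| 8 | 0 | 2 | 1 | 1 |
| 12 | 1 | 0 | 0 | 1 |

A hyperbolic form Q corresponds to a subhexagon. This is a Heawood graph whose 14 vertices are points and whose 21 edges are lines. Call the third point of such a line its *midpoint*.

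The stabiliser PGL₂(7) of Q has one subgroup C₈ for each edge. This subgroup fixes the edge and its midpoint, and has orbits 2+4+8 on the vertices. Join Q to the other hyperbolic form that it fixes. This gives a graph Γ of valency 21. It is the complement of the strongly regular graph with parameters (36,14,4,6), so its least eigenvalue is −3 [BV].

*Upper bound.* Each point is a vertex of 8 subhexagons. So Q shares 14·7 < 21·6 vertices in total with the other subhexagons. Hence two neighbours in Γ share only the two ends of the edge fixed by their C₈.

Fix a point p. Take T, all elliptic forms, the 28 subhexagons not having p as a vertex, and the three lines through p. This is a cover of size 60.

*Lower bound.* Let v elliptic forms and u hyperbolic forms be omitted, and let the cover use m points and lines.

Suppose v ≥ 1, and let R be an omitted elliptic form. The group is transitive on pairs (R, Q), so each pair is fixed by an outer element of order 6. This forces the point corresponding to R+Q into the cover for every omitted Q. The elements of order 12 force at least v lines. So m ≥ u + v and n ≥ 64, which is impossible.

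Thus v = 0. Also T is a member, since otherwise the elements of order 7 would force u = 0. So n = 65 − u + m.

Suppose m ≤ u − 6. Add points or lines to make m = u − 6. The *support* of a point or line is the set of 12 subhexagons that have it as a midpoint or edge. Let r_Q be the number of our m supports containing the omitted form Q. Each Γ-edge from Q to an omitted form needs its own point or line. By (2), the mean of r_Q is at least d = 2u/3 − 3. Since d ≤ m, we have u ≥ 9.

Let λ be the mean size of the intersection of two of the m supports. Convexity gives λm(m−1) ≥ ud(d−1), so

λ ≥ 2u(2u−9) / (9(u−7)) > 22/3.  (5)

The last inequality is equivalent to (2u−21)² + 21 > 0.

In the incidence graph of the hexagon, there are 3, 6, 12, 24, 48, 32 objects at distances 1, …, 6 from a given one. Within a subhexagon:

- an edge has 4, 8, 8 edges at distances 2, 4, 6;
- an edge has 1, 4, 16 midpoints at distances 1, 3, 5;
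- a midpoint has 0, 12, 8 midpoints at distances 2, 4, 6.

By distance-transitivity, the corresponding supports meet in 8, 4, 3; in 4, 4, 4; and in 0, 6, 3 forms. So the intersection has size 8 for concurrent lines and size at most 6 otherwise.

Four lines contain at most four concurrent pairs, since there are no triangles and only three lines pass through a point. Hence λ ≤ 22/3 if m ≥ 4, contrary to (5). If m = 3, then (5) gives λ ≥ 9, which is also impossible.

### 4.5. σ(PΣL₂(25)) ≥ 126

The group acts on the inversive plane F₂₅ ∪ {∞}, whose circles form a 3-(26,6,1) design. Its maximal subgroups are T, the groups 13:4, and the stabilisers of points, of circles (two orbits of 65) and of pairs of points.

We may assume that T is a member, since otherwise the elements of order 13 need 300 members. Let v points and u circles be omitted, and let the cover use D pairs. Then n ≥ 157 − v − u + D.

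Each incident point–circle pair is fixed by an element of order 10 that lies in no other maximal subgroup. So **omitted circles avoid omitted points**.

Call two circles adjacent if they are disjoint and orthogonal. On each orbit this gives the Hall graph, which has valency 10 and least eigenvalue −3 [BCN].

Write ν(z) = z⁶ for the norm to F₅. The pair {0, ∞} determines the four circles ν(z) = r with r ≠ 0. They partition the other points and form two edges {r, −r}. Every edge arises from a pair in this way. If ζ has order 3, the map z ↦ ζr/z⁵ has order 6, and it lies only in the stabilisers of this pair and of the circles ±r. So every edge between omitted circles comes from one of the D pairs.

If v = 0, let u₁ and u₂ circles be omitted from the two orbits. By (2), D ≥ Σu_i(u_i−15)/20. So

n ≥ 157 + Σ(u_i² − 35u_i)/20 > 126.

Now let v ≥ 1, with ∞ omitted. The omitted circles lie in four families {ν(z−c) = r}, one for each r, indexed by the centre c. An edge within a family comes from a pair not containing ∞. The other edge of that pair then includes a circle through ∞, which is not omitted. So, after deleting at most D omitted circles, we are left with u′ circles that form an independent set in each family. It suffices to prove that u′ + v ≤ 31.

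The differences of two vectors of norm r are exactly the vectors of norm other than 2r. Hence two circles of family r are adjacent exactly when their centres differ by a vector of norm 2r. So each family is the Cayley graph of Z₅² with generators ±(1,0), ±(0,1), ±(1,1).

An independent set has at most two vertices in each row. Two vertices in a row leave only one available vertex in each adjacent row, and that vertex determines the two. So an independent set has at most 7 vertices. A set of size 7 has row sizes 2, 1, 2, 1, 1 and is unique up to translation.

One such set consists of the centres 0 and {c : ν(c) = r}. Its circles cover every finite point outside the circle ν(z) = 2r. Distinct circles share at most two points. So if v ≥ 4, at most one family contributes 7 circles. There are now four cases.

- **v ≤ 3.** Then u′ ≤ 28.
- **4 ≤ v ≤ 6.** Then u′ ≤ 25.
- **7 ≤ v ≤ 10.** Choose seven omitted points. By inclusion–exclusion, the number of circles missing them is 130 − 7·30 + 21·6 − 35 + b₄ + 4b₅ + 10b₆, where b_i circles contain exactly i of them. If b₆ = 1, then b₄ = b₅ = 0. Otherwise b₅ ≤ 1 and 4b₄ + 10b₅ ≤ 35. So u′ ≤ 21.
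- **v ≥ 11.** Five circles through one point cover at least 1+5+4+3+2+1 = 16 points. So each point lies on at most four omitted circles, and u′ ≤ 26 − v.

In every case u′ + v ≤ 31.

## 5. Socle T²

In case 1 of Proposition 2 with N = T², we may write G = ⟨T², (x,1)π⟩, where x ∈ Aut T and π swaps the factors. Put X = ⟨T, x⟩. This group is primitive of degree at most 11.

By O'Nan–Scott, a maximal subgroup not containing N has one of two types. It either stabilises a point of Δ², for a faithful primitive X-set Δ, or normalises a diagonal subgroup {(t, t^α)}. Let s be the least number of such subgroups covering the coset N(x,1)π. Then σ(G) ≥ s.

For b ∈ T, call {(a,b)π : a ∈ xT} a *slice*. Identify it with xT through the product ab, which is also used in [GM].

**Lemma 3.** *Let w be a nonnegative weight on xT. Suppose Σ_{z∈Z} w(z²) ≤ |T| for each coset Z of T in Aut T whose square is xT. For a family 𝓗 of core-free maximal subgroups of X, define its cost to be*

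Σ_{H∈𝓗} |X:H| + w(xT ∖ ⋃𝓗).

*Then some family has cost at most s.*

*Proof.* Restrict a cover of the coset to the slice of a uniformly random b. The stabiliser of (i,j) ∈ Δ² meets the slice only if j^b = i, which has probability 1/|Δ|. It then meets the slice in X_i ∩ xT. The normaliser of {(t, t^α)} meets the slice in the single element (αb)². So each member contributes at most 1 to the expected cost. ∎

The groups X = A₅, S₅, S₆ are covered by (K5). There are four other cases.

**T = A₉, A₁₀, A₁₁.** Any one slice gives a cover of xT by at most s proper subgroups. So s ≥ σ(X) − 1 ≥ 126.

**Groups settled by one set W.** Take W as in the next table, with ρ as in §3.

| X | PGL₂(9) | M₁₀ | PGL₂(7) | L₂(8), L₂(8).3 | L₂(11), M₁₁ | A₇ | S₇ | A₈ | S₈ |
|---|---|---|---|---|---|---|---|---|---|
| Order in xT | 10 | 8 | 8 | 9 | 11 | 7 | 12 | 15 | 8 |
| min ρ | 36 | 45 | 21 | 28 | 12 | 15 | 35 | 56 | 35 |

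Each element of W has at most one square root in Aut T. So we may spread a total weight |T| evenly over W. The index of a subgroup is at least its ρ, and hence every cost is at least min{|T|, 12²} = 144.

**X = L₂(7).** Give weight 4/3 to each element of order 7 and weight 7/6 to each element of order 4. The two sums in Lemma 3 are 64 and 98. Each maximal subgroup has weight equal to its index, so s ≥ 64 + 49.

The subgroup N is also needed, to cover an element with components of orders 7 and 4. Conversely, N and the stabilisers in one action of degree 7² and the action of degree 8² cover G. So σ(G) = 114.

**X = A₆.** Give weights 1, 8/5, 1/2 to the elements of orders 3, 4, 5. The four sums in Lemma 3 are 152, 240, 360 and 288.

Let 𝓗 contain α ≥ β members of the two classes of subgroups A₅, and omit u of the ten subgroups 3²:4. For the moment, ignore its subgroups S₄. The following cyclic subgroups are then uncovered:

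- (6−α)(6−β) of order 5;
- u(u−1)/2 of order 4;
- at least u(2−j) of order 3, where j = min(β, 2).

For the last count, use the action of degree 6 belonging to β. In it, each Sylow 3-subgroup contains two subgroups generated by 3-cycles, with complementary sets of fixed points.

We have 6α + 6β + 2(6−α)(6−β) ≥ 36 + 6j. So the cost is at least

136 + 6j − (6+2j)u + (8/5)u(u−1).

This exceeds 127 for j = 0, 1, 2 and all integers u.

A subgroup S₄ costs 15. It has orbits 6+4 on the ten subgroups 3²:4. Its cyclic subgroups of order 4 fix disjoint pairs in the first orbit, and its subgroups of order 3 fix the four points of the second. So it removes at most 2u of the weight counted above, and it does not lower the bound if u ≤ 7.

If u ≥ 8, disregard the elements of order 3. An S₄ then removes at most 48/5 < 15, and the cost is at least 136 − 10u + (8/5)u(u−1) > 127. Thus s ≥ 128.

Case 1 of Proposition 2 is therefore impossible.

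## 6. Affine groups

Write [m] = (q^m − 1)/(q − 1).

**Lemma 4.** *Let SL_m(q) ≤ H ≤ ΓL_m(q), with m ≥ 3, q^m < 125 and H ≠ ΓL₃(4). Then σ(F_q^m ⋊ H) = [m+1].*

*Proof.* We first check that σ(H) ≥ [m+1]. For L₃(2) and L₄(2), use (K2) and (K3). In the other cases, every maximal subgroup not containing SL_m(q) contains the scalars of H. So the table in §3 applies to H and gives σ(H) ≥ 141.

By Lemma 1, it remains to show that τ = [m]. The stabilisers of 1-spaces give τ ≤ [m].

For m = 3, choose W ⊆ F as follows.

- In SL₃(q), take the regular unipotent elements.
- In ΣL₃(4), take the elements of order 8.
- In GL₃(3) and GL₃(4), take the conjugates of diag(1, y), where y has order q² − 1.

Each element of W fixes exactly one point and one line of the projective plane. So ρ = [3] for the reducible maximal subgroups. The other maximal subgroups have ρ ≥ 24 in SL₃(3), ρ ≥ 42 in SL₃(4) and ρ ≥ 140 in ΣL₃(4). In the remaining groups they miss W. Thus τ ≥ [3].

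For m ≥ 4, each stabiliser H_v of a nonzero vector lies in F. It is an affine group of the same kind in dimension m−1, so σ(H_v) = [m] by induction. If τ < [m], then each H_v lies in a single member of a minimum cover of F.

For independent v and v′, the group ⟨H_v, H_{v′}⟩ is transitive on nonzero vectors and contains H_v, so it equals H. Distinct 1-spaces therefore need distinct members, a contradiction. ∎

Lemma 4 gives the covering numbers 15, 31, 40, 63, 85, 121 and 127. None of them lies in E.

Now let G = V ⋊ H be as in case 2 of Proposition 2. By Lemma 1, n = |V| + τ < σ(H), and all complements are conjugate. Apart from the groups of Lemma 4, the list of irreducible groups [RU] leaves three possibilities.

**(i) H has one of the following quotients.**

- For |V| = 16 or 25, it is A₅, S₅, A₆ or S₆.
- For |V| = 49, it is almost simple with socle L₂(7).
- For |V| = 64, it is S₃, S₈, U₄(2).2 or Sp₆(2), or it is almost simple with socle A₆, A₇, L₂(7), L₂(8) or U₃(3).
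- For |V| = 81 or 121, it is almost simple with socle A₅, A₆, L₂(11) or U₄(2).

The values above give σ(H) ≤ |V|, a contradiction.

**(ii) H = L₃(2) ≀ 2 and |V| = 64.** The group AGL₃(2) has a transitive complement K to its translation subgroup. Then K ≀ 2 is a transitive complement to V, so it is not conjugate to H. This is a contradiction.

**(iii) H = A₇ and |V| = 16, or H ∈ {A₈, U₄(2)} and |V| = 64.** Some vector stabiliser K ⊆ F is maximal in H. It is L₂(7), S₆, S₆, of index 15, 28, 36, respectively. A cover of F either contains every conjugate of K or restricts to a cover of one of them. So τ ≥ 15, 13, 13, and n ≥ 31, 77, 77. But σ(H) = 31, 71, 67, a contradiction.

## 7. Proof of the Theorem

Both cases of Proposition 2 are impossible, so no element of E is a covering number.

The integers between 26 and 129 that are neither in E nor one more than a prime power are:

- 31, 64, 71, given by (K2);
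- 29, 36, 46, 67, 92, given by (K3);
- 57, 73, given by (K5);
- 86, given by L₂(16).2 in §3;
- 40, 63, 85, 121, 127, given by Lemma 4.

Together with (K1), this shows that every integer in the range outside E is a covering number. ∎
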